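# A short proof of exponential ergodicity for an Adam-inspired diffusion, for all parameter values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyström proved that a degenerate diffusion modelled on the Adam optimizer converges exponentially fast to a unique invariant law, provided one of two parameter conditions holds. We give a short proof that needs neither condition. One Lyapunov function, containing a logarithmically weighted kinetic energy, replaces his two constructions. The minorization follows from one explicit approximate control and Brouwer's theorem, without exact controllability or differentiation of the endpoint map.

## 1. Introduction

Let $f\in C^\infty(\mathbb R^m)$ and $g=\nabla f$. Assume that, for some $L,m_0>0$ and $c_0\ge0$,
$$
|g(x)-g(x')|\le L|x-x'|,\qquad x\cdot g(x)\ge m_0|x|^2-c_0\qquad(x,x'\in\mathbb R^m).\tag{A}
$$
Fix $a,b,\gamma,\sigma,\varepsilon>0$ and put $E=\mathbb R^m\times\mathbb R^m\times(0,\infty)^m$. For $u=(x,z,y)$ in the closure $\overline E$, set
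$$
v_i(u)=-\frac{\gamma z_i}{\sqrt{y_i}+\varepsilon},\qquad q_i(x)=g_i(x)^2+\sigma^2 .
$$
With $B$ a standard Brownian motion in $\mathbb R^m$, consider
$$
dx=v(u)\,dt,\qquad dz=a(g(x)-z)\,dt+a\sigma\,dB,\qquad dy=b(q(x)-y)\,dt.\tag{1}
$$
Let $(P_t)$ be its Markov semigroup. We write $\mu\Omega=\int\Omega\,d\mu$ and $\|\nu\|_\Omega=\int\Omega\,d|\nu|$. The Wasserstein distance $W_2$ refers to the Euclidean norm of the complete state $u$.

**Theorem 1.** *Assume (A), and let $a,b,\gamma,\sigma,\varepsilon>0$ be arbitrary.*

1. *The semigroup has a unique invariant probability measure $\pi$ on $\overline E$, and $\pi(\mathbb R^m\times\mathbb R^m\times[\sigma^2,\infty)^m)=1$.*
2. *There is a continuous $\Omega:\overline E\to[1,\infty)$ with compact sublevel sets such that $\pi\Omega<\infty$ and $1+|u|^p\le C_p\Omega(u)$ for every $p>0$. There are $C,\rho>0$ such that, for every probability measure $\mu$ on $\overline E$ with $\mu\Omega<\infty$ and every $t\ge0$,*
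$$
\|\mu P_t-\pi\|_\Omega+\|\mu P_t-\pi\|_{\rm TV}+W_2(\mu P_t,\pi)^2\le Ce^{-\rho t}\mu\Omega .
$$
3. *For every probability measure $\mu$ on $\overline E$, $\|\mu P_t-\pi\|_{\rm TV}\to0$ as $t\to\infty$.*

### Previous results

The model is due to Nyström. His main theorem [N, Theorem 1.1] assumes (A) and one of the conditions
$$
\text{(R1)}\quad b<4a,\qquad\qquad\text{(R2)}\quad\gamma L\le a(\sigma/\sqrt2+\varepsilon)/4 .
$$
It gives parts 1 and 3, and part 2 on the closed strip $S=\{\min_i y_i\ge\sigma^2/2\}$. For a general initial law $\mu_0$, its estimate starts at time $t_*=(\log2)/b$. Theorem 1 contains all these assertions: restrict $\Omega$ to $S$, and for the last one take $\mu=\mu_0P_{t_*}$. Stability outside (R1) and (R2) is left open in [N, §7].

I know of no earlier proof other than that of [N]. It has two main parts.

- **Recurrence** [N, §4] uses a different Lyapunov function in each regime. The one for (R1) adds a normalized cross term and a tracker term to the energy of Barakat and Bianchi [BB].
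- **Minorization** [N, §6] constructs exact controls by a contraction argument with $C^1$ error bounds and shows that the endpoint derivative is onto. It then splits off finitely many Gaussian coordinates of $B$, proves a uniform inverse function statement in them, and takes a finite cover.

There are also general criteria based on Hörmander's condition at an accessible point [HLT]. They rest on the theory of hypoelliptic densities and still require a Lyapunov function and a control construction.

### What is new

**One Lyapunov function, with no cases (§3).** We weight the kinetic energy $z_i^2$ by $\log(1+M/(y_i+\varepsilon^2))$. The resulting dissipation grows with $M$, while the coefficient of the error term does not. Four short inequalities then give the drift condition for all parameters. This also settles the question left open in [N].

**Minorization from approximate controls (§4).** A map uniformly close to the identity covers a ball, and a Lipschitz map expands volume by a bounded factor. It therefore suffices to hit each target approximately, which one explicit path does. None of the minorization steps listed above is needed.

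From [N] we keep the pathwise construction of solutions, the use of $f$, $|z-g|^2$ and $\sqrt{y_i}$ in a weight of the form $\exp(\alpha\sqrt V)$, and the conclusion by Harris' theorem. We also keep the idea of holding $x$ near a regular point of $q$ supplied by Sard's theorem. Covering a ball stably under perturbation is the *solid controllability* of Agrachev and Sarychev [AS]. Shirikyan [S] derives mixing from it through a point of full rank, where we use a volume bound instead. Averaging over Cameron–Martin shifts, combined with a change of variables, also appears in [C, Lemma A.3].

No result of these papers is used. Apart from textbook facts, we use only the following form of Harris' theorem, on which [N] also relies.

**Harris' theorem** [HM, Theorems 1.2 and 3.2]. *Let $P$ be a Markov kernel and $\Omega\ge1$ a finite measurable function with $P\Omega\le\frac12\Omega+C_0$. Suppose that, for some $R>4C_0$, the measures $P(u,\cdot)$ with $\Omega(u)\le R$ all dominate one nonzero positive measure. Then $P$ has a unique invariant probability measure $\pi$. Moreover $\pi\Omega<\infty$, and $\|P^n(u,\cdot)-\pi\|_\Omega\le Ce^{-cn}\Omega(u)$ for some $C,c>0$ and all $n,u$.*

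## 2. Preliminaries

Positive constants $c,C$ may change from line to line. By (A), the radial derivative of $f$ is at least $m_0|x|-c_0$ when $|x|\ge1$. So $f$ attains its minimum, which we normalize to be $0$. Together with the linear growth of $g$, this gives
$$
|x|\le C(1+|g(x)|),\qquad |x|^2\le C(1+f(x)),\qquad f(x)\le C(1+|x|^2).\tag{2}
$$

The noise is additive, so in the integral form of (1) we may replace $B$ by any continuous path $\omega:[0,T]\to\mathbb R^m$ with $\omega(0)=0$. Let $\|\omega\|$ denote the supremum norm.

**Lemma 2.** *For each $u=(x,z,y)\in\overline E$ and each such $\omega$, there is a unique solution $U=(X,Z,Y)$ on $[0,T]$ starting at $u$. The endpoint $\Phi_T(u,\omega)=U(T)$ is Lipschitz on bounded sets of $(u,\omega)$, and*
$$
Y_i(t)=e^{-bt}y_i+b\int_0^te^{-b(t-s)}q_i(X(s))\,ds\ \ge\ \sigma^2(1-e^{-bt}).\tag{3}
$$

*Proof.* Extend the drift continuously to $\mathbb R^{3m}$ by writing $\sqrt{|y_i|}$ for $\sqrt{y_i}$. Peano's theorem, applied to $(X,Z-a\sigma\omega,Y)$, gives a local solution. Every solution satisfies (3) and so stays in $\overline E$. Since $|v(u)|\le\gamma|z|/\varepsilon$ and $g$ grows linearly, Grönwall's inequality bounds $(X,Z)$, and then (3) bounds $Y$. These bounds are uniform for bounded data, and they extend the solution to $[0,T]$.

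For two solutions with bounded data, (3) gives $|\sqrt{Y_i}-\sqrt{Y_i'}|\le Ct^{-1/2}|Y_i-Y_i'|$. Their drifts thus differ by at most $Ct^{-1/2}|U-U'|$. As $t^{-1/2}$ is integrable, Grönwall's inequality gives uniqueness and the Lipschitz bound. ∎

Taking $\omega=B$ gives the unique strong solution of (1). It is Markov by uniqueness and independence of increments, and $P_T(u,\cdot)$ is the law of $\Phi_T(u,B)$.

## 3. The Lyapunov function

The generator of (1) is
$$
\mathcal L=v\cdot\nabla_x+a(g-z)\cdot\nabla_z+b(q-y)\cdot\nabla_y+\tfrac12a^2\sigma^2\Delta_z .
$$
For a constant $M>0$, put
$$
\eta=z-g(x),\qquad w_i=y_i+\varepsilon^2,\qquad \psi(w)=\log(1+M/w).
$$
On $\overline E$ we have
$$
\varepsilon\le\sqrt{w_i}\le\sqrt{y_i}+\varepsilon\le2\sqrt{w_i},\qquad \mathcal Lw_i=b(g_i^2+\sigma^2+\varepsilon^2-w_i).\tag{4}
$$
In particular $\psi(w_i)$ is bounded.

**Lemma 3.** *For every $M>0$ there is $C$ such that, on $\overline E$,*
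$$
\mathcal Lf\le-\frac\gamma4\sum_i\frac{g_i^2}{\sqrt{w_i}}+\frac\gamma{2\varepsilon}|\eta|^2,\tag{5}
$$
$$
\mathcal L\sqrt{w_i}\le\frac b2\Big(\frac{g_i^2}{\sqrt{w_i}}-\sqrt{w_i}\Big)+C,\tag{6}
$$
$$
\mathcal L|\eta|^2\le-a|\eta|^2+\frac{\gamma^2L^2}a\sum_i\frac{z_i^2}{w_i}+C,\tag{7}
$$
$$
\mathcal L\big(\psi(w_i)z_i^2\big)\le-2a\,\psi(w_i)z_i^2+b\,\eta_i^2+C.\tag{8}
$$

*Proof.* For (5), use $\mathcal Lf=v\cdot g$, the inequality $-2z_ig_i\le\eta_i^2-g_i^2$, and (4). Inequality (6) is immediate from (4). For (7), note that $|v|^2\le\gamma^2\sum_iz_i^2/w_i$ and
$$
\mathcal L|\eta|^2=-2a|\eta|^2-2\eta\cdot(D^2f)v+ma^2\sigma^2\le-a|\eta|^2+\frac{L^2}a|v|^2+C.
$$

For (8), drop the index $i$ and put $k=-w\psi'(w)=M/(w+M)\in(0,1)$. Then
$$
\begin{aligned}
\mathcal L(\psi z^2)&=2a\psi\,(zg-z^2)+a^2\sigma^2\psi-\frac{bk}w(g^2+\sigma^2+\varepsilon^2)z^2+bkz^2\\
&\le-2a\psi z^2+b\eta^2+\Big[2(a\psi+bk)\,zg-\frac{bk}w(zg)^2\Big]+C,
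\end{aligned}
$$
where we applied $z^2\le\eta^2+2zg$ to the term $bkz^2$. The bracket is a concave quadratic in $zg$. Since $\psi\le M/w$ and $k\le M/w$, its maximum is
$$
\frac{w(a\psi+bk)^2}{bk}\le\frac{(a+b)^2M^2}{bkw}=\frac{(a+b)^2M}b\Big(1+\frac Mw\Big)\le C.\qquad∎
$$

The coefficient of $\eta_i^2$ in (8) does not depend on $M$. We can therefore increase $M$ until (8) absorbs the positive sum in (7).

**Proposition 4.** *There is a continuous $\Omega:\overline E\to[1,\infty)$ with $1+|u|^p\le C_p\Omega(u)$ for all $p>0$, and there are $\kappa,C_0>0$, such that*
$$
P_t\Omega\le e^{-\kappa t}\Omega+C_0\qquad(t\ge0).\tag{9}
$$

*Proof.* Choose $M$ so large that $\varepsilon^2\psi(\varepsilon^2)\ge2b\gamma^2L^2/a^3$. The function $w\psi(w)$ is increasing, because $\log(1+s)/s$ is decreasing. Hence
$$
\frac{\gamma^2L^2}{aw}\le\frac{a^2}{2b}\psi(w)\qquad(w\ge\varepsilon^2).\tag{10}
$$
Put
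$$
J=|\eta|^2+\frac a{2b}\sum_i\psi(w_i)z_i^2 .
$$
By (7), (8) and (10),
$$
\mathcal LJ\le-\frac a2|\eta|^2-\frac{a^2}{2b}\sum_i\psi(w_i)z_i^2+C\le-\frac a2J+C.
$$
Now define
$$
V=1+\frac8\gamma f+\frac2b\sum_i\sqrt{w_i}+\frac2a\Big(1+\frac4\varepsilon\Big)J .
$$
The bound on $\mathcal LJ$, together with (5), (6) and $|\eta|^2\le J$, gives
$$
\mathcal LV\le-D+C,\qquad\text{where}\quad D=J+\sum_i\Big(\frac{g_i^2}{\sqrt{w_i}}+\sqrt{w_i}\Big).\tag{11}
$$
Since $D\ge2|g|$, (2) gives $V\le C(1+|x|^2+D)\le C(1+D)^2$. Since $\psi(w_i)$ is bounded, $|\nabla_zJ|^2\le CJ$. Therefore
$$
\mathcal LV\le-c\sqrt V+C,\qquad|\nabla_zV|^2\le CV .
$$

Let $\Omega=\exp(\alpha\sqrt V)$ with $\alpha>0$. The chain rule gives
$$
\frac{\mathcal L\Omega}\Omega\le\frac{\alpha\,\mathcal LV}{2\sqrt V}+\frac{\alpha^2a^2\sigma^2|\nabla_zV|^2}{8V}\le\alpha\Big(-c+\frac C{\sqrt V}+C\alpha\Big),
$$
with $c,C$ independent of $\alpha$. Fix $\alpha\le c/(2C)$. The right side is then at most $-\kappa=-\alpha c/4$ outside a sublevel set of $V$. On that set both $\Omega$ and the right side are bounded. Thus $\mathcal L\Omega\le-\kappa(\Omega-C_0)$ for some $C_0>0$.

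The function $\Omega$ is smooth in a neighbourhood of $\overline E$. By Itô's formula, $e^{\kappa t}(\Omega(U(t))-C_0)$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma gives (9).

Finally, $|x|^2$, $|\eta|^2$ and $\sqrt{y_i}$ are at most $CV$, and $z=\eta+g(x)$. Hence $|u|\le CV^2$, and $\Omega$ dominates every power of $|u|$. ∎

In particular, the sublevel sets of $\Omega$ are compact.

## 4. Minorization

In this section $|A|$ denotes the Lebesgue measure of a set $A\subset\mathbb R^{3m}$.

**Proposition 5.** *There is a ball $\Theta_r\subset E$ with the following property. For every compact $K\subset E$ and all sufficiently large $T$, there is $c>0$ such that*
$$
P_T(u,A)\ge c\,|A\cap\Theta_r|\qquad(u\in K,\ A\text{ Borel}).
$$

*Proof.* **Step 1: the ball.** The map $g$ is onto, because by (2) the function $f(x)-\ell\cdot x$ attains its minimum for every $\ell\in\mathbb R^m$. By Sard's theorem, $g$ has a regular value $\ell=g(x_*)$ with no zero coordinate. Then $Dq(x_*)=2\operatorname{Diag}(\ell)Dg(x_*)$ is invertible, so $q$ has a smooth right inverse $\xi$ near $q(x_*)$.

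Let $\Theta_r$ be the closed ball of radius $r$ about $(0,0,q(x_*))$. Fix $r>0$ so small that $\Theta_{3r}\subset E$ and $\xi(y')$ is defined for all $(x',z',y')\in\Theta_{3r}$.

**Step 2: an approximate control.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. For $T\ge2$, a starting point $u=(x,z,y)\in K$ and a target $\theta=(x',z',y')\in\Theta_{2r}$, write $\xi=\xi(y')$ and set
$$
X(t)=\xi+\chi(t)\big(x-\xi+t\,v(u)\big)+\chi\big(T(T-t)\big)\big(x'-\xi+(t-T)\,v(\theta)\big),\qquad0\le t\le T.
$$
This path starts at $x$ with velocity $v(u)$, rests at $\xi$ on $[1,T-1/T]$, and ends at $x'$ with velocity $v(\theta)$. It is bounded uniformly in $T,u,\theta$. Define $Y$ by the formula in (3), and put
$$
Z_i=-\frac{\sqrt{Y_i}+\varepsilon}\gamma\,\dot X_i,\qquad h_{u,\theta}(t)=\frac1{a\sigma}\Big(Z(t)-z-a\int_0^t\big(g(X)-Z\big)\,ds\Big).
$$
Then $Z(0)=z$ and $h_{u,\theta}(0)=0$, and $(X,Z,Y)$ is the solution from $u$ driven by $h_{u,\theta}$. Since $q(X)=y'$ on $[1,T-1/T]$,
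$$
|Y(T)-y'|=\Big|e^{-bT}(y-y')+b\int_0^Te^{-b(T-s)}\big(q(X(s))-y'\big)\,ds\Big|\le C\big(e^{-bT}+1/T\big),
$$
with $C$ independent of $T,u,\theta$. Also $X(T)=x'$ and $Z_i(T)=z_i'(\sqrt{Y_i(T)}+\varepsilon)/(\sqrt{y_i'}+\varepsilon)$. Hence, for all large $T$,
$$
|\Phi_T(u,h_{u,\theta})-\theta|\le r/2\qquad(u\in K,\ \theta\in\Theta_{2r}).\tag{12}
$$

Fix such a $T$. From now on constants may depend on $T$. Since $u\in E$, each $Y_i$ is positive on $[0,T]$, so $h_{u,\theta}(t)$ is smooth in $(t,u,\theta)$. By compactness, $h_{u,\theta}$ and its first two time derivatives are uniformly bounded. Likewise $\theta\mapsto h_{u,\theta}$ is Lipschitz for $\|\cdot\|$, uniformly in $u\in K$.

**Step 3: covering and volume.** By Lemma 2 and (12), there are $\delta,\Lambda>0$ such that, whenever $u\in K$ and $\|\omega\|\le\delta$, the map
$$
F:\Theta_{2r}\to\mathbb R^{3m},\qquad F(\theta)=\Phi_T(u,\omega+h_{u,\theta}),
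$$
is $\Lambda$-Lipschitz and satisfies $|F(\theta)-\theta|\le r$. For $\zeta\in\Theta_r$, the continuous map $\theta\mapsto\zeta+\theta-F(\theta)$ sends $\Theta_{2r}$ into itself. By Brouwer's theorem it has a fixed point, at which $F(\theta)=\zeta$.

Thus the image of $F^{-1}(A)$ contains $A\cap\Theta_r$. A $\Lambda$-Lipschitz map multiplies outer Lebesgue measure by at most $\Lambda^{3m}$, so
$$
\big|\{\theta\in\Theta_{2r}:\Phi_T(u,\omega+h_{u,\theta})\in A\}\big|\ge\Lambda^{-3m}|A\cap\Theta_r|.\tag{13}
$$

**Step 4: averaging.** For each $h=h_{u,\theta}$, the Cameron–Martin formula gives
$$
P_T(u,A)=\mathbb E\Big[\mathbf 1_A\big(\Phi_T(u,B+h)\big)\exp\Big(-\int_0^T\dot h\cdot dB-\frac12\int_0^T|\dot h|^2dt\Big)\Big].
$$
Since $\int_0^T\dot h\cdot dB=\dot h(T)\cdot B_T-\int_0^T\ddot h\cdot B\,dt$, the exponential is at least some $c>0$ on the event $\{\|B\|\le\delta\}$, uniformly in $u$ and $\theta$. Restrict to this event, integrate over $\theta\in\Theta_{2r}$, and use Tonelli's theorem and (13):
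$$
|\Theta_{2r}|\,P_T(u,A)\ge c\,\mathbb P(\|B\|\le\delta)\,\Lambda^{-3m}\,|A\cap\Theta_r| .
$$
As $\mathbb P(\|B\|\le\delta)>0$, the proposition follows. ∎

## 5. Proof of Theorem 1

Take $\Omega,\kappa,C_0$ from Proposition 4 and fix $R>4C_0$. The set
$$
K=\{\Omega\le4R\}\cap\{\min_iy_i\ge\sigma^2(1-e^{-b})\}
$$
is a compact subset of $E$. If $\Omega(u)\le R$, then $P_1\Omega(u)\le2R$ by (9). Markov's inequality and (3) then give $P_1(u,K)\ge\frac12$.

Choose $T$ so large that Proposition 5 applies to $K$ and $e^{-\kappa T}\le\frac12$. With $\tau=T+1$,
$$
P_\tau\Omega\le\tfrac12\Omega+C_0,\qquad P_\tau(u,A)\ge\tfrac c2|A\cap\Theta_r|\quad\text{when }\Omega(u)\le R.
$$
Harris' theorem gives a unique $P_\tau$-invariant probability measure $\pi$, and $\pi\Omega<\infty$. Each $\pi P_s$ is also $P_\tau$-invariant and therefore equals $\pi$. So $\pi$ is the unique invariant probability measure of the semigroup. By invariance and (3), $\pi(\min_iy_i\ge\sigma^2(1-e^{-bt}))=1$ for every $t$. Letting $t\to\infty$ proves part 1.

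By (9), $\|\nu P_s\|_\Omega\le(1+C_0)\|\nu\|_\Omega$ for every signed measure $\nu$ and every $s\ge0$. Writing $t=n\tau+s$ with $0\le s<\tau$, we obtain from Harris' theorem
$$
\|P_t(u,\cdot)-\pi\|_\Omega\le Ce^{-\rho t}\Omega(u)\qquad(u\in\overline E,\ t\ge0).\tag{14}
$$
Integration against $\mu$ gives the weighted bound in part 2. The total variation bound follows because $\Omega\ge1$. For $W_2$, couple two laws by leaving their common part in place and coupling the remainders arbitrarily. Since $|u-u'|^2\le2|u|^2+2|u'|^2$,
$$
W_2(\mu P_t,\pi)^2\le2\int|u|^2\,d|\mu P_t-\pi|\le2C_2\|\mu P_t-\pi\|_\Omega .
$$
This proves part 2. For arbitrary $\mu$, (14) and dominated convergence give
$$
\|\mu P_t-\pi\|_{\rm TV}\le\int\min\{1,Ce^{-\rho t}\Omega\}\,d\mu\longrightarrow0,
$$
which is part 3. ∎

**Remark.** The statement of [N, Theorem 1.1] does not prescribe the weight. Ours satisfies $\log\Omega\asymp1+|x|+|z|+|y|^{1/4}$, like the weight built there under (R2). The weight built there under (R1) grows more slowly in $z$ when $y$ is large. We make no claim about the sizes of $C$ and $\rho$.

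## 6. A by-product: the bias-corrected system

The same function $V$ also removes (R1) and (R2) from the second main result of [N], its Theorem 1.5. Put $a_t=a/(1-e^{-at})$ and $b_t=b/(1-e^{-bt})$.

**Corollary 6.** *Assume (A). Replace $a,b$ by $a_t,b_t$ in (1), and start at a time $t_0>0$ from any law on $\overline E$. Then the law $\nu_t$ at time $t$ converges weakly to $\pi$.*

This covers the entrance solution of [N], which solves this system from any positive time onward.

*Proof.* On $[t_0,\infty)$ the rates are bounded and $b_t\ge b$. So the proof of Lemma 2 applies, with forcing $\sigma\int a_t\,dB_t$. Let $\mathcal L_t$ be the generator and $Q_{s,t}$ the transition kernels. As in [N], we combine tightness with a comparison over a fixed time window.

*Tightness.* Keep $M$ and $V$ as in §3. Lemma 3 holds for $\mathcal L_t$ with $a_t,b_t$ in place of $a,b$, and with $C$ uniform in $t\ge t_0$. By (10) and the definition of $D$, every nonconstant term on the right of (5)–(8) is bounded in absolute value by $CD$. As $(a_t,b_t)\to(a,b)$, inequality (11) becomes $\mathcal L_tV\le-D/2+C$ for all $t$ beyond some $t_1\ge t_0$.

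The rest of the proof of Proposition 4 gives $Q_{t_1,t}\Omega'\le\Omega'+C$, where $\Omega'=\exp(\alpha'\sqrt V)$ and $\alpha'>0$ is small. Hence
$$
\sup_{t\ge t_1}\nu_t(\Omega'>R)\le\int\min\{1,(\Omega'+C)/R\}\,d\nu_{t_1}\longrightarrow0\qquad(R\to\infty).
$$

*Comparison.* Fix $T>0$ and a compact $K\subset\overline E$. Run both systems on $[s,s+T]$ from $u\in K$ with the same Brownian motion. By Doob's inequality, the uniform distance $\Delta_s$ between their forcings tends to $0$ in probability as $s\to\infty$. On the event that both forcings are bounded by $N$, the Grönwall argument of Lemma 2 bounds the distance between the endpoints by
$$
C_{K,T,N}\big((a_s-a)+(b_s-b)+\Delta_s\big).
$$
The probability of this event tends to $1$ as $N\to\infty$, uniformly in $s\ge t_0$. So $Q_{s,s+T}\varphi\to P_T\varphi$ uniformly on $K$ for every Lipschitz $\varphi$ with $|\varphi|\le1$. Using $\nu_{s+T}=\nu_sQ_{s,s+T}$ and (14), we get
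$$
\limsup_{t\to\infty}|\nu_t\varphi-\pi\varphi|\le Ce^{-\rho T}\max_K\Omega+2\sup_{s\ge t_1}\nu_s(\overline E\setminus K).
$$
Let $T\to\infty$, and then enlarge $K$ using tightness. ∎
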